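\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title{Adiabatic cooling of lattice bosons from the spin Mott state in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a ramp from the spin Mott state of two-component bosons towards the $xy$-ferromagnet can be made adiabatic in a time polynomial in the number of sites $N$, in any dimension and with both atom numbers conserved. The setting is the integer-spin superexchange model with exchange $J$, easy-plane anisotropy $u$ and coordination number $z$. For every $u>zJ$ the energy gap is at least $(u-zJ)/N$. With two atoms per site this range extends down to half the mean-field critical anisotropy, and the $1/N$ scaling is optimal wherever there is long-range order. An explicit ramp of duration $O(N^4)$ then reaches the ground state with any prescribed fidelity. The bounds extend to arbitrary graphs, disordered couplings and weak field gradients. The proof combines an exact phase-diffusion form of the Hamiltonian with the Lee-Yang property. The range $u\le zJ$, which contains the transition of the spin-1 chain, remains open.
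\end{abstract}

\maketitle

Reaching magnetically ordered states of atoms in optical lattices requires energies below the very small superexchange scale \cite{Kuklov,Duan,Altman}. Adiabatic preparation meets this requirement by starting from a gapped product state and deforming the Hamiltonian slowly. Its cost is governed by the smallest gap on the way. At a quantum phase transition this gap closes as the system grows, and the method is scalable if it closes no faster than a power of the system size.

For two-component bosons, Schachenmayer \emph{et al.} \cite{Schachenmayer} proposed to start from the spin Mott state, with one atom of each species on every site, and to ramp the inter-species interaction until an $xy$-ferromagnet forms. They supported the scheme by simulating chains of up to 50 sites. The spin Mott state \cite{deHond} and its passage to a counterflow superfluid \cite{Zheng} have since been realized. Here we give a guarantee that holds for every size and in every dimension. We show that the gap of the superexchange model is at least inversely proportional to the number of sites, throughout a parameter range that extends well beyond the mean-field transition. This yields an explicit polynomial ramp time, and explicit tolerances for stray fields and dephasing. All results are analytical.

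\textit{Gaps and adiabatic cooling --} Simulations of this ramp and of its spin-1/2 relative were carried out in 1D, and ramp times in higher dimensions are much harder to compute \cite{Schachenmayer,Venegas}. The strongest rigorous results that we know of rest on the quantum Lee-Yang theorem \cite{Asano,Suzuki}. Rayudu and Takahashi \cite{Rayudu} and Bravyi \emph{et al.} \cite{Bravyi} proved that a large class of magnets has a gap proportional to an applied field. In the present setting that field is a Rabi drive which interconverts the two species. This gives a polynomial-time route for any easy-plane anisotropy, but it abandons the conservation of the two atom numbers, and the bound vanishes when the drive is off. Related methods show that the lowest energy is convex in the magnetization \cite{Wei}, which by itself does not bound the gap. To our knowledge, no inverse-polynomial bound was available for the undriven ramp outside the perturbative Mott regime.

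\textit{Model and main result --} Consider a Mott insulator with $2S$ atoms on each of $N$ sites, where $S\geq1$ is an integer. To second order in the tunneling, its spin sector is described by \cite{Kuklov,Altman} ($\hbar\equiv1$)
\begin{equation}
H=-\sum_{\langle j,l\rangle}J_{jl}\,{\bf S}_j\cdot{\bf S}_l+\sum_l u_l(S^z_l)^2-\sum_l h_lS^z_l .
\label{eq:H}
\end{equation}
Each bond is counted once, and the couplings $J_{jl}>0$ may form any connected graph. The real numbers $h_l$ describe static stray fields. The model of Ref.~\cite{Schachenmayer} has $S=1$, $h_l=0$, $u=U-U_{AB}$ and $J=4t_0^2/U_{AB}$, where $t_0$ is the tunneling amplitude and $U$, $U_{AB}$ are the intra- and inter-species interactions. All our statements concern the spin model \eqref{eq:H}. The magnetization $M=\sum_lS^z_l$ is conserved, and the spin Mott state $\ket{0}$, with $S^z_l=0$ on every site, has $M=0$.

Our assumption is that the anisotropy exceeds the total exchange on each site,
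\begin{equation}
\kappa_l\equiv u_l-\sum_jJ_{jl}>0 .
\label{eq:kappa}
\end{equation}
A uniform field only shifts each $M$ sector by a constant, so we choose the zero of the fields such that $\sum_lh_l/\kappa_l=0$. We define
\begin{equation}
K=\sum_l\frac1{\kappa_l},\qquad W=\sum_l\frac{h_l^2}{4\kappa_l},\qquad g=\frac1K-W .
\label{eq:g}
\end{equation}
The main result is the following. \emph{If Eq.~\eqref{eq:kappa} holds and $g>0$, then $H$ has a unique ground state, this state has $M=0$, and the gap above it is at least $g$.} For uniform couplings, coordination number $z$ and no fields, this reads
\begin{equation}
\text{gap}\;\geq\;\frac{u-zJ}{N}\qquad(u>zJ).
\label{eq:main}
\end{equation}
The proof has two steps. We first bound the energy needed to change $M$, and then show that no excitation at fixed $M$ lies lower.

\textit{Phase diffusion --} We represent a state with amplitudes $\Psi_{\bf m}$ in the $S^z$ basis by a function of one angle per site,
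\begin{equation}
\Psi(\theta)=\sum_{\bf m}\Psi_{\bf m}\prod_lc_{m_l}e^{im_l\theta_l},\quad c_m=\binom{2S}{S+m}^{1/2}.
\end{equation}
This is a standard differential realization of spin \cite{Ulyanov}, with $S^z_l=-i\partial_l$ and $S^\pm_l=e^{\pm i\theta_l}(S\pm i\partial_l)$, where $\partial_l=\partial/\partial\theta_l$. Writing $\theta_{jl}=\theta_j-\theta_l$, we obtain
\begin{align}
{\bf S}_j\cdot{\bf S}_l={}&S^2\cos\theta_{jl}-S\sin\theta_{jl}\,(\partial_j-\partial_l)\nonumber\\
&-(1-\cos\theta_{jl})\,\partial_j\partial_l .
\end{align}
Hence
\begin{equation}
-H=\sum_{j,l}D_{jl}\partial_j\partial_l+{\bf b}\cdot\nabla+v-i\,{\bf h}\cdot\nabla ,
\label{eq:diff}
\end{equation}
where the symmetric matrix $D$, the drift ${\bf b}$ and the potential $v$ are real, smooth functions of $\theta$. For every real vector $\xi$,
\begin{align}
\xi\cdot D\xi&=\sum_lu_l\xi_l^2-\sum_{\langle j,l\rangle}J_{jl}(1-\cos\theta_{jl})\,\xi_j\xi_l\nonumber\\
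&\geq\sum_l\kappa_l\xi_l^2 ,
\label{eq:ell}
\end{align}
because $(1-\cos\theta_{jl})\xi_j\xi_l\leq\xi_j^2+\xi_l^2$. Under condition \eqref{eq:kappa}, imaginary-time evolution at ${\bf h}=0$ is therefore a nondegenerate diffusion of the angles, with a real potential.

Let $\psi_0$ be the lowest $M=0$ state at ${\bf h}=0$, and let $E_0$ be its energy. The off-diagonal elements of $H$ in the $S^z$ basis are nonpositive and connect all configurations of a given $M$. By the Perron-Frobenius theorem, the lowest state of each sector is unique and has positive amplitudes, for any ${\bf h}$. In particular, $\psi_0$ is invariant under ${\bf m}\to-{\bf m}$, so that $\langle S^z_l\rangle=0$. Also, at ${\bf h}=0$ the vector $e^{-\tau(H-E_0)}\ket0$ converges to a positive multiple of $\psi_0$ as $\tau\to\infty$.

The spin Mott state is a positive constant function of $\theta$. The parabolic maximum principle keeps this function nonnegative for all $\tau$, so $\psi_0(\theta)\geq0$. A nonnegative solution of a uniformly elliptic equation on the torus is either identically zero or strictly positive \cite{Protter}. Thus $\psi_0(\theta)>0$ everywhere.

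We now compare an arbitrary eigenstate with $\psi_0$, as in the diamagnetic inequality for bosons \cite{SimonDia}. Restore the fields, and let $\Psi$ have energy $E$ and magnetization $M$. Choose a point at which $|\Psi|/\psi_0$ is maximal, and near it write $\Psi=\psi_0\,e^{a+i\phi}$ with $a$ and $\phi$ real. At this point $\nabla a=0$, and the Hessian of $a$ is negative semidefinite. Inserting this form in Eq.~\eqref{eq:diff}, dividing by $\Psi$ and taking the real part gives
\begin{equation}
E=E_0-\sum_{j,l}D_{jl}\partial_j\partial_la+\xi\cdot D\xi-{\bf h}\cdot\xi,
\end{equation}
with $\xi=\nabla\phi$. The Hessian term is nonnegative. A common shift of all angles by $\alpha$ multiplies $\Psi$ by $e^{iM\alpha}$ and leaves $\psi_0$ unchanged, so $\sum_l\xi_l=M$. Under this constraint, the minimum of $\sum_l(\kappa_l\xi_l^2-h_l\xi_l)$ is $M^2/K-W$. By Eq.~\eqref{eq:ell}, every state of magnetization $M$ therefore has energy
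\begin{equation}
E\;\geq\;E_0+\frac{M^2}{K}-W .
\label{eq:tower}
\end{equation}
This bound does not require $g>0$. Its $M=0$ case is a form of Gaussian domination \cite{DLS}, obtained here without reflection positivity.

\textit{Excitations at fixed magnetization --} Using $\psi_0$ as a trial state shows that the lowest $M=0$ level is at most $E_0$, also when fields are present. If $g>0$, Eq.~\eqref{eq:tower} places every $M\neq0$ level at least $g$ above it. The ground state is then unique and has $M=0$.

The ramp conserves $M$, so it is the excited states with $M=0$ that matter. For these we prove the following in the supplementary material. \emph{If all $u_l\geq0$ and the ground state of $H$ is unique with $M=0$, then the first excited level contains a state with $M\neq0$.} No excited $M=0$ state can thus lie below all the $M\neq0$ states, which completes the proof of the main result. This second step adapts the principle that single-spin correlations control the gap of a ferromagnet \cite{SimonGap,Penrose}. Like Ref.~\cite{Bravyi}, it uses ratios of Lee-Yang polynomials, but it needs no applied field.

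\textit{Range of the bound and spin correlations --} In this section the couplings are uniform and ${\bf h}=0$. Mean-field theory places the transition at $u_c=S(S+1)zJ$, whereas Eq.~\eqref{eq:main} holds down to $zJ$ for every $S$. The states in this range have substantial in-plane correlations. Let $C$ be the ground-state bond average of $S^x_jS^x_l+S^y_jS^y_l$. Since $S^z_jS^z_l\leq[(S^z_j)^2+(S^z_l)^2]/2$, we have $E_0\geq-NzJC/2$ for $u>zJ$. A product of spins polarized along $x$ has energy $N(uS-zJS^2)/2$, and so
\begin{equation}
C\geq S^2-\frac{uS}{zJ}.
\end{equation}
At large filling, neighboring spins are almost perfectly aligned as $u$ approaches $zJ$. For $S=1$, a better trial state has amplitudes $(\sqrt{p/2},\sqrt{1-p},\sqrt{p/2})$ on each site, with energy $up-2zJp(1-p)$ per site. Optimizing over $p$ gives
\begin{equation}
C\geq\Big(1-\frac{u}{2zJ}\Big)^2\qquad(zJ<u\leq2zJ).
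\label{eq:C}
\end{equation}

Long-range order is measured by $\mu^2=\langle(S^x)^2+(S^y)^2\rangle/N^2$, where $S^\alpha=\sum_lS^\alpha_l$. Suppose that all adjacency eigenvalues other than $z$ are at most $\lambda z$, with $0\le\lambda\le1$. Then
\begin{equation}
\frac2z\sum_{\langle j,l\rangle}S^\alpha_jS^\alpha_l\leq\frac{(S^\alpha)^2}{N}+\lambda\sum_l(S^\alpha_l)^2 ,
\end{equation}
so $\mu^2\geq C-2\lambda$ for $S=1$. On families of graphs with fixed $\lambda<1/8$, our range therefore provably includes states with long-range order.

For square and cubic lattices we do not prove long-range order. The relevant comparison for $S=1$ is between $zJ=4J$ and $6J$, and the mean-field values $u_c=8J$ and $12J$. The antiferromagnet, which after a sublattice rotation differs only in the sign of the $S^zS^z$ coupling, has numerically determined critical values near $5.6J$ and $10J$ \cite{Zhang}. We thus expect our range to contain the transition in 2D and 3D. For the spin-1 chain it does not: the transition found in Ref.~\cite{Schachenmayer} corresponds to $u\approx1.2J$, below $zJ=2J$.

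The $1/N$ scaling cannot be improved in an ordered phase. Following Ref.~\cite{Horsch}, take $S^\pm\psi_0$ as trial states and use
\begin{equation}
[S^-,[H,S^+]]=u\sum_l\big[2S(S+1)-6(S^z_l)^2\big].
\end{equation}
Both trial states have squared norm $N^2\mu^2$, so the gap is at most $uS(S+1)/(N\mu^2)$.

\textit{Duration of adiabatic ramps --} We return to general parameters with $g>0$. Keep the exchange and the fields fixed, start in $\ket0$, and lower the anisotropies as
\begin{equation}
u_l(t)=u_l\sqrt{T/t},\qquad0<t\leq T .
\label{eq:ramp}
\end{equation}
Write $H=X+Y$ with $X=\sum_lu_l(S^z_l)^2$. In terms of $s=\sqrt{t/T}$, the state obeys $i\partial_s\Phi=2T(X+sY)\Phi$. The same evolution is obtained by turning on $Y$ linearly over a time $2T$, so no infinite anisotropy is needed.

Along this path each $\kappa_l$ is at least its final value. The quantity $W$ is the minimum of $\sum_l(h_l-c)^2/4\kappa_l$ over uniform shifts $c$, and so it is at most its final value. The gap of $X+sY$ in the $M=0$ sector is therefore at least $g$ for $0<s\leq1$. At $s=0$ the ground state is $\ket0$ and the gap is at least $\min_lu_l\geq g$. The spectrum of $Y$ has width at most
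\begin{equation}
B=S(2S+1)\sum_{\langle j,l\rangle}J_{jl}+2S\sum_l|h_l| .
\end{equation}
As shown in the supplementary material, the final fidelity $\mathcal F=|\langle\psi_{\rm gs}|\Phi\rangle|^2$ with the ground state of $H$ then satisfies
\begin{equation}
\sqrt{1-\mathcal F}\;\leq\;\frac{B}{4g^2T}\Big(5+3\sqrt{2B/g}\Big).
\label{eq:fid}
\end{equation}
For the uniform spin-1 model without fields and large $N$, a time
\begin{equation}
T=\frac{2\,(zJ)^{3/2}N^4}{\epsilon\,(u-zJ)^{5/2}}
\label{eq:T}
\end{equation}
thus guarantees $\mathcal F\geq1-\epsilon^2$. The position of the critical point and its exponents play no role. Equation~\eqref{eq:T} is a sufficient time that establishes polynomial scaling, and we expect practical ramps to be much shorter.

\textit{Competition from stray fields and dephasing --} A field gradient was one of the imperfections simulated in Ref.~\cite{Schachenmayer}. Equation~\eqref{eq:fid} already includes it, and we can also bound how far it moves the target state. Let $H_h$ denote the Hamiltonian with fields ${\bf h}$, so that $2H_h=H_0+H_{2h}$. In the state $\psi_{\rm gs}$ we have $\langle H_h\rangle\leq E_0$, and $\langle H_{2h}\rangle\geq E_0-4W$ by Eq.~\eqref{eq:tower}. Hence $\langle H_0\rangle-E_0\leq4W$. Since $H_0$ has a gap of at least $1/K$,
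\begin{equation}
1-|\langle\psi_0|\psi_{\rm gs}\rangle|^2\leq4KW=\frac{N\sum_lh_l^2}{(u-zJ)^2},
\end{equation}
where the last form is for uniform couplings. Root-mean-square fields small compared with $(u-zJ)/N$ are therefore harmless. Comparing the operator norm of the perturbation with the gap would require fields smaller by another factor of $N$.

Spin-sensitive light scattering can be modeled by jump operators $\sqrt\gamma\,S^z_l$ \cite{Venegas}. The corresponding dissipator has norm at most $2\gamma S^2N$ with respect to the trace norm. By Duhamel's formula, it lowers the fidelity of the ramp \eqref{eq:ramp} by at most $\gamma S^2NT$, so an inverse-polynomial rate $\gamma$ is tolerable. The spin-insensitive jump operators of Ref.~\cite{Schachenmayer} are constant on the spin manifold. Their effect lies outside model \eqref{eq:H}, and we do not treat it.

\textit{Outlook --} We have shown that the number-conserving ramp from the spin Mott state has an inverse-polynomial gap and duration on every lattice, for all $u>zJ$. The gap bound also holds if the $S^zS^z$ coupling is replaced by $J^z_{jl}$ with $|J^z_{jl}|\leq J_{jl}$. The mixed coefficient in Eq.~\eqref{eq:ell} then becomes $J_{jl}\cos\theta_{jl}-J^z_{jl}$, and the proof is unchanged with $\kappa_l=u_l-\sum_j(J_{jl}+|J^z_{jl}|)/2$.

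The main open case is $0<u\leq zJ$. There the matrix $D$ loses positivity on bipartite lattices when neighboring angles are opposite. The second step of our proof remains valid, so a polynomial ramp time in this range would follow from an inverse-polynomial lower bound on the energy needed to change $M$.

\onecolumngrid
\appendix

\section{Supplementary material: Magnetization of the first excited level}

Here we assume only that $u_l\geq0$ and that the ground state of $H$ is unique with $M=0$. We show that the first excited level contains a state with $M\neq0$. A polynomial is called \emph{stable} if it has no zero with all its variables in the open upper half-plane $\mathbb H$.

Choose a real orthonormal eigenbasis $\varphi_n$ of $H$ with definite magnetizations and energies $\varepsilon_n$. The ground state $\varphi_0$ has positive amplitudes in the $M=0$ sector. Define
\begin{equation}
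P_n(x)=\sum_{\bf m}\varphi_{n,\bf m}\prod_lc_{m_l}x_l^{S+m_l},\qquad
\tilde P_n(y)=\sum_{\bf m}\varphi_{n,\bf m}\prod_lc_{m_l}y_l^{S-m_l},\qquad
Z_\tau(x,y)=\sum_ne^{-\tau\varepsilon_n}P_n(x)\tilde P_n(y).
\end{equation}

We first show that $Z_\tau$ is stable in $(x,y)$ for all $\tau\geq0$. This is a version of the Asano-Suzuki-Fisher theorem \cite{Asano,Suzuki}, and we derive it in the form needed. Write each spin as a symmetric combination of $2S$ spins 1/2, and use $(S^z_l)^2=S(S+1)-(S^x_l)^2-(S^y_l)^2$. Up to a constant, $H$ is the restriction to the on-site symmetric subspace of
\begin{equation}
\tilde H=-\sum_{a<b}\Lambda_{ab}\big(\sigma^x_a\sigma^x_b+\sigma^y_a\sigma^y_b+\Delta_{ab}\sigma^z_a\sigma^z_b\big)-\frac12\sum_l h_l\sum_{a\in l}\sigma^z_a .
\end{equation}
Here $(\Lambda_{ab},\Delta_{ab})=(J_{jl}/4,1)$ if $a$ and $b$ lie on neighboring sites $j$ and $l$, and $(u_l/2,0)$ if both lie on site $l$. The operator $\tilde H$ leaves the symmetric subspace invariant. Identify each $\sigma^z$ basis state with the product of variables $x_a$ over its up spins. Then $Z_\tau$ is a positive multiple of $e^{-\tau\tilde H}\prod_a(x_a+y_a)$, evaluated at $x_a=x_l$ and $y_a=y_l$ for $a\in l$.

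We use the following result of Borcea and Br\"and\'en (Theorem 1.1 of Ref.~\cite{BB}). Let $R$ be a linear operator on polynomials of degree at most one in each of $x_1$ and $x_2$. If $R[(x_1+y_1)(x_2+y_2)]$ is stable in all four variables, then $R$ maps every stable polynomial to a stable polynomial or to zero. For $R=\exp[\delta(\sigma^x_1\sigma^x_2+\sigma^y_1\sigma^y_2+\Delta\sigma^z_1\sigma^z_2)]$ with $\delta\geq0$, this expression is the quadratic form
\begin{equation}
Q=p\,(x_1x_2+y_1y_2)+q\,(x_1y_2+x_2y_1)+r\,(x_1y_1+x_2y_2),
\end{equation}
with $p=e^{\Delta\delta}$, $q=e^{-\Delta\delta}\cosh2\delta$ and $r=e^{-\Delta\delta}\sinh2\delta$. The eigenvalues of $2Q$ are $p+q+r$, $p-q-r$, $q-p-r$ and $r-p-q$. For $|\Delta|\leq1$ we have $0\le q-r\leq p\leq q+r$, so only the first eigenvalue is positive.

Suppose that $Q(w'+iw'')=0$ with $w'$ real and all entries of $w''$ positive. Then $w'$ and $w''$ are orthogonal with respect to $Q$, and $Q(w')=Q(w'')>0$. This would require two positive eigenvalues. Hence $Q$ is stable. Since $R$ is invertible, it preserves stability. It also does so for polynomials in further variables, as one sees by fixing these in $\mathbb H$.

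A field term only rescales a variable and the whole polynomial by positive numbers. Every Trotter approximation of $e^{-\tau\tilde H}\prod_a(x_a+y_a)$ is therefore stable. The limit is not the zero polynomial, so it is stable by Hurwitz's theorem. Setting variables equal preserves stability, and thus $Z_\tau$ is stable.

As a polynomial in a single variable $y_l$, with the other variables in $\mathbb H$, $Z_\tau$ has all its roots in the closed lower half-plane. Expanding the logarithmic derivative over these roots gives
\begin{equation}
{\rm Im}\,\frac{\partial_{y_l}Z_\tau(x,y)}{Z_\tau(x,y)}\leq0
\label{eq:herg}
\end{equation}
for $x,y\in\mathbb H^N$. By continuity, Eq.~\eqref{eq:herg} also holds for real $y$ wherever $Z_\tau(x,y)\neq0$.

Now let $\omega>0$ be the first excitation energy, let $\mathcal E$ label the states of that level, and suppose that all of them have $M=0$. The polynomials $P_0$ and $P_n$ with $n\in\mathcal E$ are then real and homogeneous of the same degree $NS$. At the point $x_*=(i,\dots,i)$ we have $P_0(x_*)=i^{NS}P_0(1,\dots,1)\neq0$, and every ratio $P_n(x_*)/P_0(x_*)$ with $n\in\mathcal E$ is real.

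Take a small closed ball in $\mathbb H^N$ around $x_*$ on which $P_0\neq0$. Fix a site $l$ and a vector $y$ with positive entries, so that $\tilde P_0(y)>0$. As $\tau\to\infty$, uniformly on the ball,
\begin{equation}
\frac{\partial_{y_l}Z_\tau}{Z_\tau}=\frac{\partial_{y_l}\tilde P_0}{\tilde P_0}+e^{-\omega\tau}F(x)+o(e^{-\omega\tau}),\qquad
F(x)=\sum_{n\in\mathcal E}\frac{P_n(x)}{P_0(x)}\;\partial_{y_l}\frac{\tilde P_n(y)}{\tilde P_0(y)} .
\end{equation}
The first term is real, so Eq.~\eqref{eq:herg} gives ${\rm Im}\,F\leq0$ on the ball. But $F$ is holomorphic and $F(x_*)$ is real, so the open mapping theorem forces $F$ to be constant. The polynomials $P_0$ and $P_n$ are linearly independent, and hence $\partial_{y_l}(\tilde P_n/\tilde P_0)=0$ for every $n\in\mathcal E$. This holds for every $l$ and every positive $y$. Thus $\tilde P_n$ is a multiple of $\tilde P_0$, which contradicts the orthogonality of $\varphi_n$ and $\varphi_0$. The first excited level must therefore contain a state with $M\neq0$.

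\section{Supplementary material: Bound on the ramp error}

Here we derive Eq.~\eqref{eq:fid}. We use the standard first-order adiabatic estimate \cite{JRS}, and bound the length of the ground-state path by the curvature of the energy, as in Ref.~\cite{Chiang}.

Work in the $M=0$ sector, and let primes denote derivatives with respect to $s$. Let $\psi(s)$ be the real, normalized ground state of $H(s)=X+sY$, and let $E(s)$ be its energy. Let $G$ be the inverse of $H(s)-E(s)$ on the orthogonal complement of $\psi$, with $G\psi=0$, and put $\bar Y=Y-E'$. Since $E'=\langle\psi|Y|\psi\rangle$, we have $\|\bar Y\|\leq B$ and $E'(0)-E'(1)\leq B$. Also $\|G\|\leq1/g$. Perturbation theory gives $\psi'=-G\bar Y\psi$ and $E''=-2\langle\psi|\bar YG\bar Y|\psi\rangle$, so that
\begin{equation}
\|\psi'\|\leq\frac Bg,\qquad\int_0^1\|\psi'\|^2\,ds\leq\frac1{2g}\int_0^1(-E'')\,ds\leq\frac B{2g}.
\label{eq:length}
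\end{equation}

After removing a global phase, the evolving state obeys $i\Phi'=2T(H-E)\Phi$ with $\Phi(0)=\psi(0)$. Define $\chi=G\psi'$ and $\eta=\psi+i\chi/2T$. Then $i\eta'-2T(H-E)\eta=-\chi'/2T$, and unitarity gives
\begin{equation}
\|\Phi(1)-\psi(1)\|\leq\frac1{2T}\Big(\|\chi(0)\|+\|\chi(1)\|+\int_0^1\|\chi'\|\,ds\Big).
\label{eq:duh}
\end{equation}
Differentiating the identities $(H-E)\psi'=-\bar Y\psi$, $(H-E)\chi=\psi'$ and $\langle\psi|\chi\rangle=0$, we find
\begin{equation}
\chi'=-2G^2\bar Y\psi'-G\bar YG\psi'-\langle\psi'|G|\psi'\rangle\,\psi,\qquad
\|\chi'\|\leq\frac{3B}{g^2}\|\psi'\|+\frac1g\|\psi'\|^2 .
\end{equation}
By Eq.~\eqref{eq:length}, each boundary term in Eq.~\eqref{eq:duh} is at most $B/g^2$. By Eq.~\eqref{eq:length} and the Cauchy-Schwarz inequality, the integral is at most $(3B/g^2)\sqrt{B/2g}+B/2g^2$. Adding these contributions and using $1-\mathcal F\leq\|\Phi(1)-\psi(1)\|^2$ gives Eq.~\eqref{eq:fid}.

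\end{document}
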